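\documentclass{article}
\usepackage[centertags,leqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate,hyperref}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyr}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyr}{"58}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sys}{Sys}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\CT}{CT}
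\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\val}{val}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Second descent and the number of soluble twists\\ above a Kummer variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Swinnerton-Dyer's method finds a rational point on a Kummer variety by constructing, prime by prime, a soluble quadratic twist of a $2$-covering. By adding a second descent, Harpaz showed that the absence of a Brauer--Manin obstruction suffices for this, for a class of abelian varieties with rational $2$-torsion and assuming finiteness of Tate--Shafarevich groups. Under weaker hypotheses, and over any number field, we show that a positive proportion of the everywhere locally soluble twists are then soluble. This determines the order of magnitude of the number of soluble twists. The main step is an unconditional asymptotic formula for the number of twists on which the second descent succeeds.
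\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be a number field. A K3 surface over $k$ is expected to have a rational point whenever its Brauer--Manin set is non-empty. Much of the evidence comes from \textbf{Kummer surfaces}, for which the question becomes one about Selmer groups of quadratic twists.

Let $A$ be an abelian variety of dimension at least $2$, and let $Y$ be the $2$-covering of $A$ attached to a non-zero class $\alpha\in H^1(k,A[2])$. Multiplication by $-1$ induces an involution of $Y$. Blowing up its fixed points and taking the quotient gives the \textbf{Kummer variety} $X=\Kum(Y)$. Every quadratic character $\chi$ of $k$ defines a twist $Y^\chi$, which is a $2$-covering of $A^\chi$ with the same Kummer variety. The set $X(k)$ is the disjoint union of the images of the sets $Y^\chi(k)$.

Harpaz \cite{Har} conjectured that the Brauer--Manin obstruction is the only obstruction to the Hasse principle on a Kummer surface, provided that
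\begin{enumerate}
\item[$(\Sha)$] for no $\chi$ is $[Y^\chi]$ a non-zero divisible element of $\Sha(A^\chi)$.
\end{enumerate}
This proviso holds if the groups $\Sha(A^\chi)[2^\infty]$ are finite. He proved the conjecture, in any dimension, when $A[2]$ is rational and $A$ has enough multiplicative places in good position with respect to $\alpha$.

The twist produced by that proof is of a very special kind. Here we ask how many twists contribute to $X(k)$. Let $\cN(B)$ be the number of $\chi$ with conductor of norm at most $B$ such that $Y^\chi(k)\ne\emptyset$. Let $\cN_{\rm loc}(B)$ be the number of those for which $Y^\chi$ has points everywhere locally.

We first state the answer for the surfaces of \cite[Theorem 1.2]{Har}. Let $a_0,\dots,a_5\in k$ be distinct, and put $f(x)=\prod_i(x-a_i)$ and $d=\prod_{i<j}(a_j-a_i)$. Let $b_0,\dots,b_5\in k^*$ have square product. The surface $X\subseteq\mathbb{P}^5$ given by
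\begin{equation}\label{e:kummer}
\sum_i\frac{b_ix_i^2}{f'(a_i)}=\sum_i\frac{a_ib_ix_i^2}{f'(a_i)}=\sum_i\frac{a_i^2b_ix_i^2}{f'(a_i)}=0
\end{equation}
is the Kummer surface of a $2$-covering $Y$ of the Jacobian of $y^2=f(x)$, see \cite[Theorem 3.1]{Sk}. The class of this covering has splitting field $K=k(\sqrt{b_1/b_0},\dots,\sqrt{b_5/b_0})$.

\begin{thm}\label{t:intro}
Suppose that $n=[K:k]>1$, and that there are odd places $w_1,\dots,w_4$ such that for each $i$:
\begin{enumerate}[(1)]
\item $a_0,\dots,a_5$ are integral at $w_i$ and $\val_{w_i}(a_i-a_0)=\val_{w_i}d=1$;
\item $K/k$ is unramified at $w_i$.
\end{enumerate}
Assume $(\Sha)$. If the surface \eqref{e:kummer} has no Brauer--Manin obstruction, then
\[
\cN(B)\asymp\cN_{\rm loc}(B)\asymp \frac{B}{(\log B)^{1-1/n}} .
\]
\end{thm}

In \cite{Har} there are five places $w_i$, none of which splits completely in $K$, the degree is $n=16$, and the conclusion is that $X(k)\neq\emptyset$.

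The difficulty in counting is the following. If $Y^\chi$ is everywhere locally soluble, the good primes at which $\chi$ ramifies split in the splitting field of $\alpha$, with finitely many exceptions. So other classes split by this field may lie in the $2$-Selmer group of every twist under consideration. A first descent cannot separate them from $\alpha$. We therefore determine the distribution of the $2$-Selmer group together with its Cassels--Tate pairing. The remaining Selmer classes turn out to be almost always as independent as possible. Varying one prime then equidistributes the pairing in an explicit coset of alternating forms. The Brauer--Manin condition ensures that this coset contains a form with $\alpha$ in its kernel.

\medskip

Swinnerton-Dyer's method was first applied to Kummer surfaces in \cite{SSD}, under a hypothesis called Condition (E), which excludes the unwanted classes just described. Harpaz's second descent removed that hypothesis. The case of a large Galois action on $A[2]$ is treated in \cite{HS} and \cite{Mor23}.

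The closest earlier counting result is due to Bartel and Morgan \cite{BM}, and was extended in \cite{BM2} to certain abelian varieties with extra endomorphisms. They obtain the order of magnitude of $\cN(B)$ when $k=\QQ$, the abelian variety is simple, and a version of Condition (E) holds. They use only the first descent, and they raise the problem of allowing number fields and higher descents. We allow any number field and products, and we replace Condition (E) by the Brauer--Manin condition, which is necessary. Smith's distribution theorems \cite{Sm22} do not cover families of this kind, as explained in \cite{BM}.

Several of our tools come from earlier work. The first descent uses a random model of the kind introduced by Swinnerton-Dyer \cite{SD}, and the method of moments and unlinked indices of Heath-Brown \cite{HB} and Kane \cite{Ka}. For one simple factor over $\QQ$ the resulting distribution of ranks is that of \cite{BM}. The variation of the Cassels--Tate pairing under twisting is due to Smith \cite{Sm16} and Harpaz \cite{Har}, and the Brauer classes we use are Harpaz's. Equidistributing the pairing by varying one prime is the idea of \cite{Sm16}, where the Riemann hypothesis is assumed. We use a zero density estimate in its place, in the spirit of \cite{PTW}. The decomposition into boxes also follows Smith.

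We do not obtain an asymptotic formula for $\cN(B)$ itself. A positive proportion of twists remain undecided after the second descent. Deciding them requires all higher descents, as in the solution of the analogous problem for the negative Pell equation \cite{KP}.

\section{Main results}\label{s:main}

Let $\Gamma$ be the absolute Galois group of $k$. Quadratic characters and Weil pairings take values in $\FF_2$. Throughout, $A=A_1\times\dots\times A_m$ is a product of principally polarized abelian varieties with all their $2$-torsion defined over $k$, and $\dim A\geq2$. We write $V=A[2]=\bigoplus_iV_i$, and $\la\,,\ra$ for the Weil pairing on $V$. We fix
\[
\alpha=\alpha_1+\dots+\alpha_m\in\Hom(\Gamma,V),\qquad 0\ne\alpha_i\in\Hom(\Gamma,V_i).
\]
Let $k_\alpha$ be the splitting field of $\alpha$ and put $n=[k_\alpha:k]$.

An element $\sigma\in\Gamma$ acts on $A[4]$ by $x\mapsto x+u(\sigma)(2x)$, where $u:\Gamma\to\prod_i\End(V_i)$ is an additive homomorphism. For the twist $A^\chi$ the corresponding homomorphism is $u^\chi=u+\chi$.

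\begin{define}
The pair $(A,\alpha)$ is \textbf{$4$-irreducible} if the elements $u(\sigma)$ with $\sigma\in\ker\alpha$ generate the unital algebra $\prod_i\End(V_i)$.
\end{define}

For $m=1$ this is the Galois condition of \cite{BM}.

\begin{define}
An odd place $w$ is \textbf{special} for $A_i$ if $\alpha$ is unramified at $w$, the $A_j$ with $j\ne i$ have good reduction at $w$, and $A_i$ has semi-abelian reduction of toric rank one whose geometric component group has order $\equiv2 \bmod 4$.
\end{define}

At such a place a generator $\tau$ of tame inertia acts on the Tate module $T_2A$ as a transvection along a primitive vector $e_w\in T_2A_i$. Its coefficient is twice a unit, by Grothendieck's description of the component group. If $P_w\in V_i$ is the reduction of $e_w$, then
\begin{equation}\label{e:PL}
u(\tau)=\la\,\cdot\,,P_w\ra P_w .
\end{equation}

\begin{rem}\label{r:graph}
Suppose that each $A_i$ has a set of special places whose points $P_w$ span $V_i$. Join $w$ and $w'$ when $\la P_w,P_{w'}\ra=1$, and suppose that each of the resulting graphs is connected. Then $(A,\alpha)$ is $4$-irreducible, because products of the maps \eqref{e:PL} along paths give all the maps $\la\,\cdot\,,P_w\ra P_{w'}$.

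This applies under the hypotheses of the main theorem of \cite{Har}. The $2\dim A_i+1$ places of an extended $2$-structure are then special: the toric rank is the $2$-rank of the component group, since $A[2]$ is unramified. Their points $P_w$ span $V_i$, with the single relation $\sum P_w=0$. If the graph were disconnected, the sum over one component would be orthogonal to every $P_w$, which would give a second relation.
\end{rem}

Let $X^\circ\subseteq X$ be the complement of the exceptional divisor. A point $x_v\in X^\circ(k_v)$ lifts to $Y^{\chi_v}(k_v)$ for a unique local character $\chi_v$.

\begin{define}
An adelic point $(x_v)\in\prod_vX^\circ(k_v)$ is \textbf{odd} if $\dim\Sel_2(A_i^\chi)$ is odd for every $i$, where $\chi$ agrees with $\chi_v$ at the places above $2\infty$ and at the places of bad reduction.
\end{define}

This does not depend on the choice of $\chi$, see \S\ref{s:weil}. We write $\CT_\chi$ for the Cassels--Tate pairing on $\Sel_2(A^\chi)=\bigoplus_i\Sel_2(A_i^\chi)$.

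\begin{define}
A character $\chi$ is \textbf{minimal} if it ramifies at some odd place of good reduction, $\alpha\in\Sel_2(A^\chi)$, and $\alpha_1,\dots,\alpha_m$ form a basis of the kernel of $\CT_\chi$ modulo the image of $A^\chi[2]$. Let $\cN_{\min}(B)$ be the number of minimal characters with conductor of norm at most $B$.
\end{define}

Let $\cC(X)$ be the group of elements of $\Br(X)[2]$ which vanish over $k_\alpha$. It is finite modulo constants.

\begin{thm}\label{t:main}
Suppose that $(A,\alpha)$ is $4$-irreducible, and put $\Theta(B)=B(\log B)^{1/n-1}$.
\begin{enumerate}[(1)]
\item The limits $c_{\rm loc}=\lim\cN_{\rm loc}(B)/\Theta(B)$ and $c_{\min}=\lim\cN_{\min}(B)/\Theta(B)$ exist, and $\limsup\cN(B)/\Theta(B)\le0.561^m\,c_{\rm loc}$.
\item Suppose that $X$ has an adelic point orthogonal to $\cC(X)$. If this point is odd, or if every $A_i$ has a special place, then $c_{\min}>0$.
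\item If $\chi$ is minimal, then each $A_i^\chi$ has $2^\infty$-Selmer corank one and $[Y^\chi]$ is divisible in $\Sha(A^\chi)$.
\end{enumerate}
In particular, in the situation of (2), hypothesis $(\Sha)$ implies $\cN(B)\asymp\cN_{\rm loc}(B)\asymp\Theta(B)$.
\end{thm}

Parts (1)--(3) are unconditional. By Remark~\ref{r:graph} the theorem contains the main theorem of \cite{Har}.

\begin{rem}
Proposition~\ref{p:second} gives the density of minimal twists explicitly. Consider the locally soluble twists with prescribed components at the bad places. If their parities are odd and the Condition (E) of \cite{BM} holds, the lower and upper densities of the soluble ones lie between $0.489^m$ and $0.561^m$, assuming $(\Sha)$. The first descent alone gives the lower bound $0.419^m$.
\end{rem}

\begin{rem}
Hypothesis $(\Sha)$ is needed only for twists whose factors have Selmer corank one. For elliptic curves over $\QQ$ with rational $2$-torsion, the finiteness of $\Sha$ in that case is announced in \cite{OAI}; see \cite{CTS} for the consequences for earlier Hasse principles. Granting this, Theorem~\ref{t:main} is unconditional for products of elliptic curves over $\QQ$.
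\end{rem}

\begin{proof}[Proof of Theorem~\ref{t:intro} assuming Theorem~\ref{t:main}]
Here $m=1$ and $k_\alpha=K$. At $w_i$ the curve $y^2=f(x)$ has one node, of thickness $2$, where $a_0$ and $a_i$ meet. So $w_i$ is special, and $P_{w_i}$ is the class of $(a_i,0)-(a_0,0)$; compare \cite[\S2]{Har}. These four points form a basis of $V$, and any two of them pair non-trivially. By Remark~\ref{r:graph} the pair $(A,\alpha)$ is $4$-irreducible.
\end{proof}

\section{Preliminaries}

In \S\ref{s:weil} and \S\ref{s:CT} we collect what we need about Selmer conditions and the Cassels--Tate pairing. In \S\ref{s:kummer} we construct the relevant Brauer classes. All the analysis is in \S\ref{s:primes}.

We denote by $S$ a finite set of places containing those above $2\infty$, the places of bad reduction, the places ramified in $k_\alpha$, and generators of the class group. For $\Sigma\supseteq S$ we let $k_\Sigma$ be the maximal multiquadratic extension of $k$ unramified outside $\Sigma$.

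\subsection{The Weil pairing and the Selmer conditions}\label{s:weil}

Let $W_v^\chi\subseteq H^1(k_v,V)$ be the Kummer image of $A^\chi(k_v)$. The Kummer class of a point $a\in V$ is the homomorphism $u^\chi a$. We use the following standard facts.
\begin{enumerate}
\item[(K1)] $W_v^\chi$ is its own orthogonal complement for $\inv_v(\beta\cup\beta')$. If $v$ is odd and $A^\chi$ has good reduction at $v$, it consists of the unramified classes.
\item[(K2)] Let $v$ be odd, and let $u^\chi(\tau)$ be invertible for some $\tau$ in the inertia group. Then $A^\chi(k_v)[2^\infty]=V$. Hence $W_v^\chi=\{u^\chi a: a\in V\}$, and this contains no non-zero unramified class. This applies when $A$ has good reduction and $\chi$ ramifies at $v$.
\item[(K3)] The pairing on $H^1(k_v,V_i)$ is the polar form of a quadratic form $Q_v$ which vanishes on the Kummer image of every twist of $A_i$. On global classes $\sum_vQ_v=0$. See \cite[\S4]{PR} and \cite[Lemma 10.6]{Mor19}.
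\item[(K4)] If $\chi$ and $\chi'$ agree above $2\infty$, then $\dim\Sel_2(A_i^\chi)-\dim\Sel_2(A_i^{\chi'})$ is congruent modulo $2$ to $\sum_v\dim W_v^\chi/(W_v^\chi\cap W_v^{\chi'})$, computed for $A_i$. See \cite[\S3.4]{Har}.
\end{enumerate}
By (K1) and (K2), an odd place of good reduction for $A_i$ contributes $0$ or $2\dim A_i$ in (K4). So the parity does not depend on $\chi$ at such places.

A \textbf{Kummer cocycle} will mean a local cocycle with values in $A^\chi[4]$ whose class comes from $A^\chi(k_v)$.

\begin{lem}\label{l:special}
Let $w$ be special for $A_i$. Let $\nu$ be the non-trivial unramified quadratic character of $k_w$, and let $\chi\in\{0,\nu\}$.
\begin{enumerate}[(1)]
\item A Kummer cocycle $\xi$ with $2\xi(\tau)=0$ has $\xi(\tau)\in\{0,P_w\}$.
\item The spaces $W_w^0$ and $W_w^\nu$ contain the same unramified classes. These form their intersection, which is a hyperplane in each.
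\end{enumerate}
\end{lem}
\begin{proof}
The group $H^1(k_w,T_2A^\chi)$ is finite. So every cocycle with values in $T_2A^\chi$ sends $\tau$ into the saturation $\ZZ_2e_w$ of $(\tau-1)T_2A$. Reducing modulo $4$ gives (1).

Reducing modulo $2$ and using \eqref{e:PL}, we see that the values at $\tau$ of the classes in $W_w^\chi$ form the line $\FF_2P_w$. By (K1), an unramified class $\beta$ therefore lies in $W_w^\chi$ exactly when $\la\beta(\Frob_w),P_w\ra=0$. These classes form a hyperplane of $W_w^\chi$. If $\la a,P_w\ra=1$, then $u^0a+u^\nu a=\nu a$ is not one of them, so $W_w^0\neq W_w^\nu$.
\end{proof}

\subsection{The Cassels--Tate pairing}\label{s:CT}

Let $\beta,\beta'\in\Sel_2(A^\chi)$. The obstruction to finding $\xi\in Z^1(k,A^\chi[4])$ with $2\xi=\beta$ lies in $\Br(k)[2]\otimes V$ and is locally trivial, so such a $\xi$ exists. Choose Kummer cocycles $\xi_v$ with $2\xi_v=\beta$. The Weil pairing definition \cite[\S12.2]{PS} then reads
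\begin{equation}\label{e:CT}
\CT_\chi(\beta,\beta')=\sum_v\inv_v\big((\xi_v-\xi)\cup\beta'\big).
\end{equation}
This pairing is the orthogonal sum of the pairings for the $A_i^\chi$. It is alternating, since the $2$-torsion is rational (\cite{PS}, \cite[Lemma 5.1]{HS}).

Twisting by a further character $\psi$ adds $\psi\cup\beta$ to the coboundary of $\xi$. Thus, for a cochain $\gamma$ with values in $V$,
\begin{equation}\label{e:twist}
\xi+\gamma\ \text{ is a cocycle for }A^{\chi+\psi}[4]\iff d\gamma=\psi\cup\beta .
\end{equation}

\begin{lem}[cf.\ {\cite[\S3.4]{Har}}]\label{l:vary}
Let $\chi$ and $\chi'$ agree on a finite set $\Sigma\supseteq S$. Let $\beta,\beta'\in\Sel_2(A^\chi)\cap\Sel_2(A^{\chi'})$ be unramified outside $\Sigma$. There is a cochain $\theta:\Gamma\to\FF_2$, unramified outside $\Sigma$, with $d\theta=\beta\cup\beta'$. For any such $\theta$,
\[
\CT_{\chi'}(\beta,\beta')-\CT_\chi(\beta,\beta')=\sum_{q\text{ ramified in }\chi+\chi'}\theta(\Frob_q).
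\]
\end{lem}
\begin{proof}
By (K1) the class $\beta\cup\beta'$ is locally trivial, so it is a coboundary $d\theta$. The triple $(\beta,\beta',\theta)$ is a homomorphism to a central extension of $V\times V$ by $\FF_2$. For each $q\notin\Sigma$ there is a quadratic character ramified outside $\Sigma$ exactly at $q$. Adding such characters makes $\theta$ unramified outside $\Sigma$.

Put $\psi=\chi+\chi'$. Let $\gamma$ and $\gamma_v$ be the differences between the global, respectively local, lifts used in \eqref{e:CT} for $\chi'$ and for $\chi$. By \eqref{e:twist},
\[
c=\gamma\cup\beta'+\psi\cup\theta\qquad\text{and}\qquad c_v=\gamma_v\cup\beta'+\psi\cup\theta
\]
are cocycles. The difference of the two pairings is $\sum_v\inv_v(c_v+c)=\sum_v\inv_vc_v$.

For $v\in\Sigma$ we use the same lift twice, and $c_v=0$. If $\chi$ or $\chi'$ ramifies at $v\notin\Sigma$, then $\beta$ and $\beta'$ vanish at $v$ by (K2), and we use the zero lifts. There $\theta$ is an unramified character and $c_v=\psi\cup\theta$. Its invariant is $\theta(\Frob_v)$ if $\psi$ ramifies, and $0$ otherwise. At the remaining places $c_v$ is unramified, and so has invariant $0$.
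\end{proof}

\subsection{Kummer varieties}\label{s:kummer}

Identify $Y$ with $A$ over $\bar k$, so that $\sigma$ acts on $Y^\chi$ by $y\mapsto(-1)^{\chi(\sigma)}\sigma y+\alpha(\sigma)$. Let $F$ be a field containing $k$. A point $x\in X^\circ(F)$ determines a quadratic character $\chi_x$ of $F$ and, up to sign, a point $y\in Y^{\chi_x}(F)$. Choose $z$ with $2z=y$ and put
\[
\xi_y(\sigma)=(-1)^{\chi_x(\sigma)}\sigma z-z .
\]
This is a Kummer cocycle with $2\xi_y=\alpha$, and it does not depend on $z$. For $a\in V$ we have $\xi_{y+a}=\xi_y+u^{\chi_x}a$.

For a character $\lambda$ of $\Gal(k_\alpha/k)$, put $C_\lambda(x)=\chi_x\cup\lambda$.

Next suppose that $\alpha$ lifts to a cocycle $\xi_1\in Z^1(k,A^{\chi_1}[4])$ for some $\chi_1$. Call a homomorphism $\beta:\Gal(k_\alpha/k)\to V$ \textbf{alternating} if $\la\alpha(\sigma),\beta(\sigma)\ra=0$ for all $\sigma$. In that case $\alpha\cup\beta=d\theta$ for a quadratic form $\theta$ on $\Gal(k_\alpha/k)$. Fix such a $\theta$ and put
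\[
C_\beta(x)=(\xi_y-\xi_1)\cup\beta+(\chi_x+\chi_1)\cup\theta .
\]
This is a cocycle by \eqref{e:twist}. Changing the sign of $y$ changes it by $d\theta$.

\begin{lem}\label{l:brauer}
The expressions $C_\lambda$ and $C_\beta$ define elements of $\cC(X)$. If $\alpha,\beta\in\Sel_2(A^\chi)$ and $(x_v)\in\prod_vX^\circ(k_v)$ lifts to $Y^\chi$, then $\CT_\chi(\alpha,\beta)=\sum_v\inv_vC_\beta(x_v)$.
\end{lem}
\begin{proof}
At the generic point, $\chi_x$ and $\xi_y$ factor through $\pi_1(X^\circ)$. So we obtain $2$-torsion classes in $\Br(X^\circ)$ with the stated values. They vanish over $k_\alpha$, because $\lambda$, $\beta$ and $\theta$ do. The function field of each component of the exceptional divisor contains $k_\alpha$. Hence the residues vanish, and the classes lie in $\Br(X)$ by purity.

In \eqref{e:CT} use the lifts $\xi_{y_v}$. The term at $v$ differs from $C_\beta(x_v)$ by the global cocycle $(\xi-\xi_1)\cup\beta+(\chi+\chi_1)\cup\theta$, whose invariants sum to zero.
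\end{proof}

\begin{lem}\label{l:flip}
Let $w$ be special and let $x\in X^\circ(k_w)$. For each $\chi\in\{0,\nu\}$ there is $x'\in X^\circ(k_w)$ with $\chi_{x'}=\chi$ at which all the $C_\lambda$ and $C_\beta$ take the same values as at $x$.
\end{lem}
\begin{proof}
If $\alpha$ vanishes at $w$, then all these classes vanish on $X(k_w)$ and every twist of $Y$ has $k_w$-points. So suppose that $\alpha$ does not vanish at $w$.

The map $1+u(\tau)$ is invertible by \eqref{e:PL}, so (K2) shows that $\chi_x$ is unramified. By Lemma~\ref{l:special}(2), the twist by $\chi_x+\nu$ has a $k_w$-point $y'$. By Lemma~\ref{l:special}(1) and \eqref{e:PL}, we may translate $y'$ by a point of $V$ so that $\xi_{y'}(\tau)=\xi_y(\tau)$. Then the cochain $\gamma=\xi_{y'}-\xi_y$ is unramified. The values at the image $x'$ of $y'$ differ from those at $x$ by $\nu\cup\lambda$ and by $\gamma\cup\beta+\nu\cup\theta$. These cocycles are unramified, so their classes vanish.
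\end{proof}

\subsection{Sets of split primes}\label{s:primes}

Let $\cP$ be the set of primes outside $S$ which split completely in $k_\alpha$. Let $\cD(B)$ be the set of finite subsets $P\subseteq\cP$ with $N(P)=\prod_{q\in P}Nq\le B$. By the Landau--Selberg--Delange theorem \cite[II.5]{Te}, $|\cD(B)|$ is asymptotic to a positive multiple of $\Theta(B)$. It follows that, uniformly in $F$,
\begin{equation}\label{e:multiples}
\#\{P\in\cD(B):P\supseteq F\}\ll N(F)^{-1/2}|\cD(B)| .
\end{equation}

Put $\cL=\log\log B$, $\epsilon=(\log B)^{-2}$ and $y_0=\exp(\cL^4)$. A prime is \textbf{small} if its norm is at most $y_0$, and \textbf{large} otherwise. For $j\geq0$ let $I_j=\big(y_0(1+\epsilon)^j,\,y_0(1+\epsilon)^{j+1}\big]$.

Given a set $P_0\subseteq\cP$ of $r_0$ small primes and $r_1$ distinct intervals $I_j$, consider all the sets formed by $P_0$ and one prime of $\cP$ with norm in each interval. We call this collection a \textbf{box} if it is contained in $\cD(B)$ and
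\[
r_0\le\sqrt{\cL},\qquad \cL/3n\le r_1\le2\cL .
\]

\begin{lem}\label{l:boxes}
The boxes are disjoint and cover all but $o(|\cD(B)|)$ elements of $\cD(B)$.
\end{lem}
\begin{proof}
Disjointness is clear. For $0\le t_q\le2$ the standard upper bound for multiplicative functions \cite[III.3]{Te} gives
\[
\sum_{P\in\cD(B)}\prod_{q\in P}t_q\ll\frac B{\log B}\prod_{q\in\cP,\ Nq\le B}\Big(1+\frac{t_q}{Nq}\Big).
\]
So the averages of $2^{|P|}$, $2^{-|P|}$ and $2^{r_0}$ are $O(e^{\cL/n})$, $O(e^{-\cL/2n})$ and $\cL^{O(1)}$. By Markov's inequality the bounds on $r_0$ and $r_1$ hold for almost all $P$.

The number of $P$ with two primes in one interval is $O(\epsilon\cL B)=o(\Theta(B))$. Finally, the asymptotic formula for $|\cD(B)|$ shows that almost all $P$ have $N(P)\le B(1+\epsilon)^{-2\cL}$. For these, the whole collection containing $P$ lies in $\cD(B)$.
\end{proof}

\begin{lem}\label{l:cheb}
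Fix $M\ge2$. There is a class of \textbf{regular} elements of $\cD(B)$, closed under taking subsets and omitting only $o(|\cD(B)|)$ elements, with the following property.

Let $P$ be regular, and let $F/k$ be a Galois $2$-extension unramified outside $S\cup P$. Suppose that $[F:k]\le(\log B)^{10}$ and that every irreducible representation of $\Gal(F/k)$ has image of order at most $M$. Then for every conjugacy class $C$ and every $I_j\subseteq[1,2B]$, the number of primes outside $S\cup P$ with norm in $I_j$ and Frobenius class $C$ is
\[
\Big(1+O\Big(\frac1{\log B}\Big)\Big)\frac{|C|}{[F:k]}\int_{I_j}\frac{dt}{\log t}.
\]
\end{lem}
\begin{proof}
Let $\rho$ range over the irreducible Artin representations of $\Gamma$ whose image is a $2$-group of order at most $M$. They are monomial, so $L(s,\rho)$ is holomorphic for $s\neq1$. They are cuspidal automorphic by \cite[Chapter 3, Theorem 7.1]{AC}. If $F_\rho$ is the set of primes outside $S$ at which $\rho$ ramifies, the analytic conductor of $\rho$ is $O(N(F_\rho)^M)$.

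Put $T=\exp(\cL^2)$ and $\eta=c_0/\log T$. Call $\rho$ exceptional if $L(s,\rho)$ has a zero in the region $\Re s>1-\eta$, $|\Im s|\le T$. We choose $c_0>0$, depending on $k$ and $M$, so small that no fixed $\rho$ is exceptional once $B$ is large. This is possible by the classical zero-free region for the zeta function of the splitting field of $\rho$. Call $P$ regular if it contains no $F_\rho$ with $\rho$ exceptional.

We now use the log-free zero density estimate of Thorner and Zaman \cite[Theorem 1.2]{TZ}. It states that the $L$-functions of the cuspidal automorphic representations of $\mathrm{GL}_h/k$ with analytic conductor at most $Z$ have in total $O\big((ZT)^{c\eta}\big)$ zeros in the above region. Here $c$ and the implied constant depend only on $h$ and $k$. Since $T^\eta$ is bounded and $\eta\to0$, there are $O(Z^{1/4})$ exceptional $\rho$ with $N(F_\rho)\le Z$.

Only finitely many $\rho$ have a given $F_\rho$, so the least value of $N(F_\rho)$ with $\rho$ exceptional tends to infinity with $B$. Hence the sum of $N(F_\rho)^{-1/2}$ over exceptional $\rho$ tends to $0$. By \eqref{e:multiples}, almost all $P$ are regular.

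Let $\rho$ be an irreducible representation of $\Gal(F/k)$. It is not exceptional, and its conductor is $O(B^M)$. For $y_0\le x\le2B$ the truncated explicit formula \cite[Chapter 5]{IK} gives
\[
\sum_{Nq\le x}\operatorname{tr}\rho(\Frob_q)\log Nq=\mathbf 1_{\rho=1}\,x+O\big(x(x^{-\eta}+T^{-1})(\log B)^{O(1)}\big).
\]
As $x^{-\eta}\le\exp(-c_0\cL^2)$, the error term saves an arbitrary power of $\log B$. The lemma follows by partial summation and orthogonality of characters.
\end{proof}

\section{Rational points on Kummer varieties}

From now on $(A,\alpha)$ is $4$-irreducible. In \S\ref{s:local} we divide the locally soluble twists into finitely many families, and use the Brauer--Manin condition to select one. In \S\ref{s:first} and \S\ref{s:second} we find the distribution of the Selmer group and of its pairing in each family.

\subsection{Quadratic twists with points everywhere locally}\label{s:local}

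Put $G=\Gal(k_S/k)$ and $L=\Hom(G,\FF_2)$, and let $G_\alpha\subseteq G$ be the kernel of $\alpha$. Let $H=\bigoplus_{v\in S}H^1(k_v,\FF_2)$, with the sum $(\,,)$ of the Hilbert pairings. By class field theory $L$ embeds in $H$ as its own orthogonal complement, so $H/L\cong G$. Fix a linear section $s:G\to H$.

For $q\notin S$ let $\sigma_q\in G$ be the Frobenius element. By reciprocity there is a unique quadratic character $\psi_q$ which is ramified outside $S$ exactly at $q$ and has image $s(\sigma_q)$ in $H$. The symbols $\ell_{qq'}=\psi_{q'}(\Frob_q)$, for $q\neq q'$, satisfy
\begin{equation}\label{e:recip}
\ell_{qq'}+\ell_{q'q}=\big(s(\sigma_q),s(\sigma_{q'})\big).
\end{equation}

Let $b=(\chi_v)_{v\in S}\in H$ have image $\sigma_b\in G$, and put $\chi_b=b+s(\sigma_b)\in L$. A character with components $b$ which ramifies outside $S$ exactly at a set $P$ exists if and only if
\begin{equation}\label{e:sum}
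\sum_{q\in P}\sigma_q=\sigma_b .
\end{equation}
It is then $\chi=\chi_b+\sum_{q\in P}\psi_q$. The norm of its conductor is $N(P)$ times a constant depending on $b$.

By (K1) and (K2), $Y^\chi$ is everywhere locally soluble exactly when $Y^{\chi_v}(k_v)\ne\emptyset$ for all $v\in S$ and $P\subseteq\cP$. Call $b$ \textbf{soluble} if the first condition holds and $\sigma_b\in G_\alpha$. For such $b$ let $\cF_b$ be the family of everywhere locally soluble twists with components $b$. It is non-empty by Chebotarev's theorem.

By (K4) the parities of the $\dim\Sel_2(A_i^\chi)$ are constant on $\cF_b$. We call $b$ \textbf{odd} if they are all odd. Put $W_S=\bigoplus_{v\in S}W_v^{\chi_v}\subseteq H\otimes V$. Following \cite{BM}, define the \textbf{systematic subspace}
\[
\Sys=\textstyle\bigoplus_i\Sys_i=\Hom(G/G_\alpha,V)\cap W_S .
\]
It contains each $\alpha_i$, and lies in $\Sel_2(A^\chi)$ for every $\chi\in\cF_b$.

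\begin{prop}\label{p:local}
Under the hypotheses of Theorem~\ref{t:main}(2), for $S$ large enough there is an odd soluble $b$ such that $\CT_\chi(\alpha,\beta)=0$ for all $\chi\in\cF_b$ and all alternating $\beta\in\Sys$.
\end{prop}
\begin{proof}
We may assume that the adelic point $(x_v)$ lies in $\prod_vX^\circ(k_v)$. Take $S$ so large that the $C_\lambda$ vanish on $X(k_v)$ for $v\notin S$, and put $b=(\chi_{x_v})_{v\in S}$. For every character $\lambda$ of $G/G_\alpha$ we have
\[
\lambda(\sigma_b)=\sum_v\inv_vC_\lambda(x_v)=0,
\]
so $b$ is soluble. Any $\chi_1\in\cF_b$ now allows us to define the finitely many classes $C_\beta$.

Suppose that $(x_v)$ is not odd, and choose a special place $w_i$ for each $A_i$. By Lemma~\ref{l:special}(2) and (K4), the two unramified characters at $w_i$ give opposite parities for $A_i$. The parities of the other factors do not depend on the character at $w_i$. By Lemma~\ref{l:flip} we may change the $x_{w_i}$ so that $(x_v)$ becomes odd and stays orthogonal to all the $C_\lambda$ and $C_\beta$.

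Enlarge $S$ so that the $C_\beta$ also vanish on $X(k_v)$ for $v\notin S$, and define $b$ again. It is soluble and odd. For $\chi\in\cF_b$, complete $(x_v)_{v\in S}$ to an adelic point which lifts to $Y^\chi$. Lemma~\ref{l:brauer} gives $\CT_\chi(\alpha,\beta)=\sum_{v\in S}\inv_vC_\beta(x_v)=0$.
\end{proof}

\subsection{First descent}\label{s:first}

Fix a soluble $b$ and let $\chi\in\cF_b$ correspond to $P\neq\emptyset$. A class unramified outside $S\cup P$ is uniquely of the form $\beta=\beta_0+\sum_{q\in P}\psi_qa_q$, with $\beta_0\in\Hom(G,V)$ and $a_q\in V$. We call the $a_q$ its \textbf{residues}. The class $\beta+u^\chi a_q$ is unramified at $q$, and its value at $\Frob_q$ is
\begin{equation}\label{e:eq}
e_q=\beta_0(\sigma_q)+(u+\chi_b)(\sigma_q)\,a_q+\sum_{q'\ne q}\ell_{qq'}(a_q+a_{q'}).
\end{equation}
By (K2), $\Sel_2(A^\chi)$ is defined by the equations $e_q=0$ for $q\in P$, together with
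\begin{equation}\label{e:S}
\beta_0+\sum_{q\in P}s(\sigma_q)\otimes a_q\in W_S .
\end{equation}
So it is determined by the \textbf{symbols} $(\sigma_q,\ell_{qq'})$.

Order $P$ by norm, breaking ties in a fixed way. Let $U=\bigoplus_iU_i$ be the subgroup of $\Sel_2(A^\chi)$ with zero residue at the last prime. It contains $\Sys$, and it is a complement to the image $u^\chi V$ of the $2$-torsion. We call $\chi$ \textbf{generic} if the residue maps $\beta\mapsto a_q$, for $q\in P$, span $\bigoplus_i\Hom(U_i/\Sys_i,V_i)$.

Put
\[
\pi(d)=\prod_{j\ge1}(1+2^{-j})^{-1}\prod_{j=1}^d\frac2{2^j-1}.
\]
This is a probability distribution on the even integers $d\geq0$, and also on the odd ones \cite{HB}.

\begin{prop}\label{p:first}
The proportion of $P\in\cD(B)$ satisfying \eqref{e:sum} tends to $1/|G_\alpha|$. Let $d_1,\dots,d_m\geq0$ have the parities which the $\dim U_i/\Sys_i$ take on $\cF_b$. Then the generic $\chi$ with $\dim U_i/\Sys_i=d_i$ for all $i$ have density $\prod_i\pi(d_i)$ in $\cF_b$.
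\end{prop}

We first replace the primes by a random model. Fix a box. The symbols among its small primes are then fixed. In the \textbf{model} for the box, the $\sigma_q\in G_\alpha$ with $q$ large, and the $\ell_{qq'}$ with $q$ large and $q'$ preceding $q$, are independent and uniformly distributed. The remaining symbols are given by \eqref{e:recip}.

\begin{lem}\label{l:model}
On average over the boxes, weighted by size, the total variation distance between the symbols of a random element of the box and its model tends to $0$.
\end{lem}
\begin{proof}
Choose the large primes one at a time, in increasing order, and let $P'$ be the set of primes obtained so far. The symbols of the next prime are the coordinates of its Frobenius element in $\Gal(k_{S\cup P'}/k)\cong G\times\FF_2^{P'}$. If $P'$ is regular, Lemma~\ref{l:cheb} shows that they are uniform on $G_\alpha\times\FF_2^{P'}$ up to $O(1/\log B)$. So the distance is at most $O(\cL/\log B)$ plus the proportion of irregular elements of the box.
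\end{proof}

By Chebotarev's theorem, every outcome of the model is the set of symbols of some primes, with no restriction on their size. We may therefore apply reciprocity laws and (K4) to it.

Call $(\sigma_q)$ \textbf{balanced} if it satisfies \eqref{e:sum} and every element of $G_\alpha$ occurs for at least $r_1/2|G_\alpha|$ large primes. Put $T_i=u^\chi V_i\oplus\Sys_i$.

Fix integers $j_1,\dots,j_m\ge0$, not all zero, and put $\VV=\bigoplus_iV_i^{j_i}$. We view a tuple in $\prod_i\Sel_2(A_i^\chi)^{j_i}$ as a single class $\beta$ with values in $\VV$. Let $E(\beta)\subseteq\VV$ be the span of the differences $a_q+a_{q'}$ of its residues.

\begin{lem}\label{l:moments}
Condition the model on a balanced $(\sigma_q)$. Uniformly in the box and in $(\sigma_q)$, as $B\to\infty$:
\begin{enumerate}[(1)]
\item the expected number of tuples for which $E(\beta)$ is not stable under $u(G_\alpha)$ tends to $0$;
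\item the expected number with $E(\beta)=\VV$ tends to $\prod_i|T_i|^{j_i}\,2^{j_i(j_i+1)/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $r=r_0+r_1$. For given $(\beta_0,(a_q))$, the probability that all the $e_q$ vanish is
\begin{equation}\label{e:fourier}
|\VV|^{-r}\sum_{(c_q)\in\VV^P}\mathbb E\,(-1)^{\sum_q\la c_q,e_q\ra}.
\end{equation}
The free variable $\ell_{qq'}$ appears in the exponent with coefficient $\la c_q+c_{q'},a_q+a_{q'}\ra$. So a term vanishes unless this is zero whenever $q$ or $q'$ is large.

For a surviving term, let $\Lambda\subseteq\VV^2$ be the affine span of the points $(a_q,c_q)$ with $q$ large. It is a coset of a subspace $\Lambda_0$ on which the quadratic form $(a,c)\mapsto\la a,c\ra$ vanishes. Hence $|\Lambda|\le|\VV|$. Summed over all $(\beta_0,(a_q))$, the terms with $|\Lambda|<|\VV|$ contribute in absolute value
\[
\ll|\VV|^{-r}(|\VV|/2)^{r_1}|\VV|^{2r_0}=2^{-r_1}|\VV|^{r_0}=o(1).
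\]
If $|\Lambda|=|\VV|$, then $\Lambda_0^\perp=\Lambda_0$, so the points $(a_q,c_q)$ with $q$ small also lie in $\Lambda$. The first projection of $\Lambda$ is then the affine span of all the residues, which is a coset of $E(\beta)$.

(1) Fix $\beta_0$ and such a $\Lambda$, whose first projection is a coset of $E$. Suppose that $u(\sigma)E\not\subseteq E$ for some $\sigma\in G_\alpha$. Reduce the equation $e_q=0$ modulo $E$. When $\sigma_q=\sigma$ it becomes
\[
(u+\chi_b)(\sigma)\,a_q\equiv\beta_0(\sigma)\pmod E .
\]
This does not involve the $\ell_{qq'}$, and it holds for at most half of the points of $\Lambda$. We need only sum \eqref{e:fourier} over residues which satisfy these congruences. The contribution is at most $2^{-r_1/2|G_\alpha|}$, and there are $O(1)$ choices of $\beta_0$ and $\Lambda$.

(2) Let $R$ be the space of solutions of \eqref{e:S} with values in $\VV$. For one copy of $V_i$, condition \eqref{e:S} consists of $\dim(L\otimes V_i)$ linear equations. Since the $\sigma_q$ span $G_\alpha$, the space of relations between these equations is $\Sys_i$, by duality. Hence
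\[
|R|=|\VV|^r\prod_i|\Sys_i|^{j_i}.
\]
For all but $o(|R|)$ elements of $R$, the residues at the large primes affinely span $\VV$. The relevant $\Lambda$ are the graphs $c=\Phi a+c'$, where $c'\in\VV$ and $\Phi\in\End(\VV)$ satisfies $\la\Phi a,a\ra=0$ for all $a$. The expectation in (2) is therefore
\[
\prod_i|\Sys_i|^{j_i}\sum_{\Phi,c'}\frac1{|R|}\sum_{\beta\in R}(-1)^{F(\beta)}+o(1),\qquad F(\beta)=\sum_q\la\Phi a_q+c',e_q\ra .
\]
Here $F$ is a polynomial of degree at most $2$ on $R$, independent of the free $\ell_{qq'}$.

At $q$ we have $\beta=u^\chi a_q+\nu e_q$, where $\nu$ is the unramified quadratic character. Expanding the cup product and using the isotropy of $W_q^\chi$, we find
\begin{equation}\label{e:cup}
\inv_q(\Phi\beta\cup\beta')=\la\Phi a_q,e'_q\ra+\la\Phi a'_q,e_q\ra+\big\la(u(\sigma_q)\Phi+\Phi u(\sigma_q))a_q,a'_q\big\ra .
\end{equation}

Suppose that $\Phi$ does not commute with $u(G_\alpha)$. The classes which vanish at $S$ form a subspace of $R$ of bounded codimension. On it, reciprocity and \eqref{e:cup} show that the polar form of $F$ is the sum over $q$ of the last term of \eqref{e:cup}. Its rank is at least $r_1/2|G_\alpha|-O(1)$. So the average of $(-1)^F$ tends to $0$.

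Suppose that $\Phi$ commutes with $u(G_\alpha)$. By $4$-irreducibility it acts on each $V_i^{j_i}$ through a $j_i\times j_i$ matrix over $\FF_2$. The condition $\la\Phi a,a\ra=0$ says that these matrices are symmetric, so there are $\prod_i2^{j_i(j_i+1)/2}$ such $\Phi$. Now $F$ is a sum of expressions of the following three kinds, in which $\beta,\beta'$ are components with values in one $V_i$, and $c\in V_i$:
\begin{align*}
\textstyle\sum_q\la c,e_q\ra&=\textstyle\sum_{q}\inv_q(u^\chi c\cup\beta),\\
\textstyle\sum_q\big(\la a_q,e'_q\ra+\la a'_q,e_q\ra\big)&=\textstyle\sum_{q}\inv_q(\beta\cup\beta'),\\
\textstyle\sum_q\la a_q,e_q\ra&=\textstyle\sum_{q}Q_q(\beta).
\end{align*}
The last equality holds because $Q_q$ vanishes on $u^\chi a_q$ and on $\nu e_q$. Classes in $R$ satisfy the Selmer conditions at every place outside $P$. So all three sums vanish by (K1), (K3) and reciprocity, and $F=0$. There are $|\VV|$ choices of $c'$, and (2) follows.
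\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:first}]
By Lemmas~\ref{l:boxes} and~\ref{l:model} we may work in the model. There \eqref{e:sum} has probability $1/|G_\alpha|$. Given \eqref{e:sum}, the sequence $(\sigma_q)$ is balanced with probability $1-o(1)$. We condition on a balanced sequence.

If $E(\beta)=\VV$, then the components of $\beta$ are linearly independent modulo the $T_i$, because elements of $T_i$ have constant residues. Suppose instead that $E(\beta)$ is a proper stable subspace. By $4$-irreducibility it has the form $\bigoplus_iV_i\otimes K_i$ with $K_i\subseteq\FF_2^{j_i}$. So, for some $i$, a non-trivial combination of the components in $V_i$ has constant residue $a$. After adding $u^\chi a$ it is unramified outside $S$ and vanishes on every $\sigma_q$. Hence the combination lies in $T_i$.

Write $D_i=\dim U_i/\Sys_i$. Lemma~\ref{l:moments} now gives
\begin{equation}\label{e:inj}
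\mathbb E\prod_i\#\Inj(\FF_2^{j_i},\FF_2^{D_i})\longrightarrow\prod_i2^{j_i(j_i+1)/2}.
\end{equation}
These are the moments of $\prod_i\pi(d_i)$, since $\pi(d)\,\#\Inj(\FF_2^j,\FF_2^d)=2^{j(j+1)/2}\pi(d-j)$.

The moments determine the distribution, as follows. By \eqref{e:inj} the distributions of $(D_i)$ are tight, and every limit point has the moments $\mathbb E\prod_i2^{j_iD_i}$ of $\prod_i\pi(d_i)$. These moments are $O\big(\prod_i2^{j_i(j_i+1)/2}\big)$. Each $D_i$ has a fixed parity. On that parity class the indicator function of $D_i=d_i$ is a constant multiple of
\[
\prod_{d\ge0,\ d\equiv d_i\,(2),\ d\ne d_i}(1-2^{-d}x)\qquad\text{at }x=2^{D_i}.
\]
The coefficient of $x^j$ in this product is $O(2^{-j(j-1)})$. So each probability of a limit point is an absolutely convergent series in its moments. The limit is therefore $\prod_i\pi(d_i)$.

Finally, suppose that $D_i=d_i$ for all $i$. Take $j_i=d_i$, and let $\beta$ be a tuple lifting bases of the $U_i/\Sys_i$. By Lemma~\ref{l:moments}(1) and the above, $E(\beta)=\VV$ outside an event of probability $o(1)$. This says that $\chi$ is generic.
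\end{proof}

\subsection{Second descent}\label{s:second}

For $\sigma\in\Gamma$ put $\Omega_\sigma(\beta,\beta')=\la\beta(\sigma),\beta'(\sigma)\ra$. For a finite subgroup $Z\subseteq\Hom(\Gamma,V)$, let $\Omega(Z)$ be the space of alternating forms on $Z$ spanned by the $\Omega_\sigma$. By a \textbf{form} on $U$ or on $\Sys$ we mean an orthogonal sum of alternating forms on the $U_i$ or on the $\Sys_i$.

\begin{lem}\label{l:coset}
\leavevmode
\begin{enumerate}[(1)]
\item The coset $\fc=\CT_\chi|_{\Sys}+\Omega(\Sys)$ does not depend on $\chi\in\cF_b$.
\item It contains a form with $\alpha$ in its kernel if and only if $\CT_\chi(\alpha,\beta)=0$ for all alternating $\beta\in\Sys$.
\item If $\chi$ is generic, then $\CT_\chi|_U+\Omega(U)$ is the set of all forms on $U$ whose restriction to $\Sys$ lies in $\fc$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\sum_t\beta_t\wedge\beta'_t\in\bigwedge^2\Sys$ be killed by every $\Omega_\sigma$. Then $\sum_t\beta_t\cup\beta'_t$ is an alternating form on $G/G_\alpha$. So it is the coboundary of a quadratic form $\theta$ on $G/G_\alpha$. We may choose the cochains of Lemma~\ref{l:vary}, with $\Sigma=S$, so that their sum is $\theta$. Since $\theta(\Frob_q)=0$ for $q\in\cP$, the sum $\sum_t\CT_\chi(\beta_t,\beta'_t)$ is constant on $\cF_b$.

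(2) The functionals $\Omega_\sigma(\alpha,\cdot)$ on $\Sys$ have the alternating elements as their common kernel. So they span the annihilator of those elements.

(3) Restriction maps $\Omega(U)$ onto $\Omega(\Sys)$. It remains to show that $\Omega(U)$ contains every form vanishing on $\Sys\times\Sys$.

Let $\lambda$ be a functional on $U_i/\Sys_i$, extended by zero on the other summands, and let $a\in V_i$. By genericity there is a product $\tau$ of inertia elements with $\beta(\tau)=\lambda(\beta)a$ for all $\beta\in U$. For any $\sigma\in\Gamma$ we then have
\[
\Omega_{\sigma\tau}+\Omega_\sigma+\Omega_\tau=\lambda\wedge\lambda',\qquad\text{where }\lambda'(\beta)=\la\beta(\sigma),a\ra .
\]
As $\sigma$ and $a$ vary, the $\lambda'$ span the dual of $U_i$.
\end{proof}

For $t\ge1$ put
\[
p(t)=\pi(0)\sum_{h\ge0}2^{-(t+2h-1)(t+2h)/2}\prod_{j=1}^h(1-4^{-j})^{-1}.
\]
For example, $p(1)=0.4899\ldots$

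\begin{prop}\label{p:second}
Let $b$ be soluble. The $\chi\in\cF_b$ with $\alpha$ in the kernel of $\CT_\chi$ have density at most $0.561^m$. If $b$ is odd, the minimal $\chi\in\cF_b$ have density
\[
\delta_b=\frac1{|\fc|}\sum_{\substack{c\in\fc\\ \alpha\in\ker c}}\ \prod_{i=1}^mp\big(\dim\ker(c|_{\Sys_i})\big).
\]
\end{prop}
\begin{proof}
Fix $d_1,\dots,d_m$ as in Proposition~\ref{p:first}. We first show that, among generic $\chi$ with these dimensions, $\CT_\chi|_U$ is equidistributed in the set of Lemma~\ref{l:coset}(3).

Work in a box, and write $P=P'\cup\{q\}$, where $q$ is the last prime. Put $\Sigma=S\cup P'$. Fix $P'$ and the Frobenius element $g$ of $q$ in $\Gal(k_\Sigma/k)$, and let $q$ vary. All the symbols are then fixed, and so are the components of $\chi$ at $\Sigma$. Suppose that these symbols define a generic $\chi\in\cF_b$ with the given dimensions. The group $U\subseteq\Hom(\Gal(k_\Sigma/k),V)$ does not depend on $q$, and its elements vanish on $g$.

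Choose a basis $\beta_1,\dots,\beta_e$ of $U$. For $i<j$ choose a cochain $\theta_{ij}$ as in Lemma~\ref{l:vary}, with $d\theta_{ij}=\beta_i\cup\beta_j$. The $\beta_i$ and $\theta_{ij}$ together cut out a Galois $2$-extension whose degree is bounded in terms of $e$ and $\dim A$. Let $F$ be its compositum with $k_\Sigma$. An irreducible representation of $\Gal(F/k)$ is a quadratic twist of one of the bounded extension, so its image has bounded order. By Lemma~\ref{l:cheb} we may discard the irregular $P'$. Then $\Frob_q$ is equidistributed, up to $O(1/\log B)$, among the lifts of $g$ to $\Gal(F/k)$. These lifts are central, since $U$ vanishes on $g$.

As $F$ is unramified outside $\Sigma$, its maximal multiquadratic subextension is $k_\Sigma$. So $\Gal(F/k_\Sigma)$ is generated by squares. Since $\theta_{ij}(\sigma^2)=\la\beta_i(\sigma),\beta_j(\sigma)\ra$, the $\theta_{ij}$ identify this group with $\Omega(U)$. By Lemma~\ref{l:vary}, the difference $\CT_\chi(\beta_i,\beta_j)-\theta_{ij}(\Frob_q)$ does not depend on $q$. This proves the equidistribution.

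The densities in Proposition~\ref{p:first} sum to $1$. It therefore remains to compute probabilities for a uniformly random extension to $U$ of a uniformly random $c\in\fc$, and to sum over $(d_i)$.

If $\alpha\in\ker c$, then $\alpha$ lies in the kernel of the extension with probability $\prod_i2^{-d_i}$. The sum of $\pi(d)2^{-d}$ is $0.5605\ldots$ over even $d$, and $0.4394\ldots$ over odd $d$. This gives the first assertion.

Now let $b$ be odd and $\alpha\in\ker c$. Fix $i$, and put $Z=\ker(c|_{\Sys_i})$, $t=\dim Z$ and $d=d_i$. Then $d-t+1$ is even, say equal to $2h$. After splitting off a non-degenerate summand of $\Sys_i$, we are left with a uniformly random alternating form on $Z\oplus\FF_2^d$ which vanishes on $Z\times Z$. Its kernel is spanned by $\alpha_i$ exactly when $h\geq0$ and the following three conditions hold.
\begin{enumerate}[(i)]
\item The class $\alpha_i$ is orthogonal to $\FF_2^d$. This has probability $2^{-d}$.
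\item The map from $\FF_2^d$ to the dual of $Z/\FF_2\alpha_i$ is onto. Given (i), this has probability $\prod_{j=2h+1}^d(1-2^{-j})$.
\item The form is non-degenerate on the $2h$-dimensional kernel of that map. Given (i) and (ii), this has probability $\prod_{j=1}^h(1-2^{1-2j})$.
\end{enumerate}
The product of these three probabilities with $\pi(d)$ is
\[
\pi(0)\,2^{-d(d+1)/2}\prod_{j=1}^h(1-4^{-j})^{-1}.
\]
Summing over $h$ gives $p(t)$. Given $c$, the different $i$ are independent.
\end{proof}

If $\Sys$ is spanned by $\alpha_1,\dots,\alpha_m$, as under Condition (E), then $\fc=\{0\}$ and $\delta_b=p(1)^m$.

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(1) The everywhere locally soluble twists are the disjoint union of the finitely many families $\cF_b$. By Proposition~\ref{p:first}, the counting function of each is asymptotic to a positive multiple of $\Theta(B)$. Minimal twists occur only for odd $b$, because $\CT_\chi$ is alternating. There they have density $\delta_b$. So both limits exist. If $Y^\chi(k)\ne\emptyset$, then $\alpha$ lies in the kernel of $\CT_\chi$. The upper bound thus follows from Proposition~\ref{p:second}.

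(2) Choose $S$ and $b$ as in Proposition~\ref{p:local}. By Lemma~\ref{l:coset}(2) the sum defining $\delta_b$ is non-empty. Hence $\delta_b>0$, and so $c_{\min}>0$.

(3) Let $\chi$ be minimal. By (K2) we have $A_i^\chi(k)[2^\infty]=V_i$. So the $2$-torsion subgroup of $\Sel_{2^\infty}(A_i^\chi)$ is $\Sel_2(A_i^\chi)/u^\chi V_i$. The Cassels--Tate pairing is alternating, and it is non-degenerate modulo divisible elements. Hence
\[
\Sel_{2^\infty}(A_i^\chi)\cong(\QQ_2/\ZZ_2)^{r}\oplus J\oplus J
\]
with $J$ finite. The kernel of the pairing on the $2$-torsion subgroup contains the $2$-torsion of the divisible part, and has dimension $r+2\dim(J[2]\cap2J)$. By minimality this kernel is the line spanned by $\alpha_i$. So $r=1$, and $\alpha_i$ lies in the divisible subgroup. As this holds for every $i$, the class $[Y^\chi]$ is divisible in $\Sha(A^\chi)$.

Under $(\Sha)$ it follows that $Y^\chi(k)\neq\emptyset$ for every minimal $\chi$. Thus $\cN_{\min}(B)\le\cN(B)\le\cN_{\rm loc}(B)$, which gives the last assertion.
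\end{proof}

\begin{thebibliography}{Mor23}

\bibitem[AC]{AC} J.~Arthur and L.~Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Studies 120, Princeton, 1989.

\bibitem[BM1]{BM} A.~Bartel and A.~Morgan, Hasse principle in twist families and distributions of $2$-Selmer groups, arXiv:2508.14026.

\bibitem[BM2]{BM2} A.~Bartel and A.~Morgan, with an appendix by S.~Frengley, On $2$-Selmer distributions for abelian varieties with extra endomorphisms, arXiv:2612.02246.

\bibitem[CTS]{CTS} J.-L.~Colliot-Th\'el\`ene and A.~N.~Skorobogatov, Hasse principles from BSD for small Selmer corank, arXiv:2612.02859.

\bibitem[Har]{Har} Y.~Harpaz, Second descent and rational points on Kummer varieties, \emph{Proc. London Math. Soc.} 118 (2019). Numbering follows arXiv:1703.04992v1.

\bibitem[HS]{HS} Y.~Harpaz and A.~N.~Skorobogatov, Hasse principle for Kummer varieties, \emph{Algebra Number Theory} 10 (2016).

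\bibitem[HB]{HB} D.~R.~Heath-Brown, The size of Selmer groups for the congruent number problem, II, \emph{Invent. Math.} 118 (1994).

\bibitem[IK]{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, AMS, 2004.

\bibitem[Ka]{Ka} D.~Kane, On the ranks of the $2$-Selmer groups of twists of a given elliptic curve, \emph{Algebra Number Theory} 7 (2013).

\bibitem[KP]{KP} P.~Koymans and C.~Pagano, On Stevenhagen's conjecture, arXiv:2201.13424.

\bibitem[Mor19]{Mor19} A.~Morgan, Quadratic twists of abelian varieties and disparity in Selmer ranks, \emph{Algebra Number Theory} 13 (2019).

\bibitem[Mor23]{Mor23} A.~Morgan, Hasse principle for Kummer varieties in the case of generic $2$-torsion, arXiv:2309.02374.

\bibitem[OAI]{OAI} OpenAI, A pointwise $2$-converse for elliptic curves with rational two-torsion, preprint, 2026, github.com/openai/math.

\bibitem[PTW]{PTW} L.~Pierce, C.~Turnage-Butterbaugh and M.~M.~Wood, An effective Chebotarev density theorem for families of number fields, with an application to $\ell$-torsion in class groups, \emph{Invent. Math.} 219 (2020).

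\bibitem[PR]{PR} B.~Poonen and E.~Rains, Random maximal isotropic subspaces and Selmer groups, \emph{J. Amer. Math. Soc.} 25 (2012).

\bibitem[PS]{PS} B.~Poonen and M.~Stoll, The Cassels--Tate pairing on polarized abelian varieties, \emph{Ann. of Math.} 150 (1999).

\bibitem[Sk]{Sk} A.~N.~Skorobogatov, Del Pezzo surfaces of degree $4$ and their relation to Kummer surfaces, \emph{Enseign. Math.} 56 (2010).

\bibitem[SSD]{SSD} A.~N.~Skorobogatov and P.~Swinnerton-Dyer, $2$-descent on elliptic curves and rational points on certain Kummer surfaces, \emph{Adv. Math.} 198 (2005).

\bibitem[Sm16]{Sm16} A.~Smith, Governing fields and statistics for $4$-Selmer groups and $8$-class groups, arXiv:1607.07860.

\bibitem[Sm22]{Sm22} A.~Smith, The distribution of $\ell^\infty$-Selmer groups in degree $\ell$ twist families, I and II, arXiv:2207.05674 and arXiv:2207.05143.

\bibitem[SD]{SD} P.~Swinnerton-Dyer, The effect of twisting on the $2$-Selmer group, \emph{Math. Proc. Cambridge Philos. Soc.} 145 (2008).

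\bibitem[Te]{Te} G.~Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, third edition, AMS, 2015.

\bibitem[TZ]{TZ} J.~Thorner and A.~Zaman, An unconditional $\mathrm{GL}_n$ large sieve, \emph{Adv. Math.} 378 (2021).

\end{thebibliography}
\end{document}
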